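# Regular Aggregates in the Sliding Window Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular aggregate is a quotient of two functions that count the tuples of positions satisfying formulas of monadic second-order logic. Examples are counts, sums, averages and variances, the number of matches of a regular expression, and all $\mathbb N$-weighted automata of polynomial growth. We determine, up to polylogarithmic factors, the space needed to approximate any regular aggregate with small relative error over a sliding window of size $n$. It is $n^\alpha$ for a rational number $\alpha\in[0,1]$ that can be computed from the formulas. The upper bound is deterministic and allows windows of variable size. The lower bound holds for randomized algorithms and windows of fixed size. Every rational number in $[0,1]$ occurs, whereas regular languages only have the exponents $0$ and $1$. Finally, we show that no effective classification exists for arbitrary weighted automata over $\mathbb N$ or over the tropical semiring.

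## 1 Introduction

### 1.1 Numerical queries over sliding windows

A sliding window algorithm reads a stream and, after each symbol, answers a query about the $n$ most recent symbols, the *window*. Storing the window takes $\Theta(n)$ bits, and the basic question is which queries need less. The subject began with a numerical query: Datar, Gionis, Indyk and Motwani [10] approximated the number of ones in the window within a factor $1+\epsilon$ using $O(\epsilon^{-1}\log^2 n)$ bits. Many other statistics have since been treated, either one at a time or through sufficient conditions such as smoothness [7].

For Boolean queries given by finite automata the answer is known. Ganardi, Hucke, Lohrey, Mamouras and Starikovskaya [14] proved that the deterministic space complexity of a regular language is constant, logarithmic or linear. The first problem in their conclusion is to extend this theory to non-Boolean queries, and they suggest weighted automata as a framework. We solve this problem for the approximation of the following queries.

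Let $\psi(x_1,\dots,x_k)$, $k\ge 0$, be a formula of monadic second-order logic (MSO) over words, whose free variables range over positions. Write $\#\psi(w)$ for the number of tuples that satisfy $\psi$ in $w$. A *counting function* is a finite sum of functions $\#\psi$. These are exactly the functions of polynomial growth computed by $\mathbb N$-weighted automata [11]. A *regular aggregate* is a quotient $q=f/g$ of counting functions, where $g$ is positive on all words.

Characteristic functions of regular languages are regular aggregates. So are the number and the average length of the factors that match a regular expression. For a stream of digits, so are the sum, the mean and the variance $n^{-2}\sum_{i<j}(a_i-a_j)^2$. Any MSO-definable filter on positions may be applied first.

**Example 1.1.** Let $\Sigma=\{a,b\}$. Let $|w|_b$ be the number of $b$'s in $w$, and let $\mathrm{lead}(w)$ be the length of the longest prefix of $w$ in $a^*$.

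1. Approximating $|w|_b$ takes polylogarithmic space [10].
2. Approximating $\mathrm{lead}(w)$ takes linear space, because the estimate reveals the first symbol of the window.
3. The sum $|w|_b+\mathrm{lead}(w)$ counts the positions that carry $b$ or have no $b$ to their left. A run of $a$'s matters only if its length is comparable to the number of $b$'s after it. About $\sqrt n$ such runs fit into a window, and the space complexity is $\sqrt n$ up to a logarithmic factor (Section 6.1).

### 1.2 Results

Let $\mathsf F_q(n,\epsilon)$ be the number of bits that a deterministic algorithm needs to approximate $q$ within a factor $1+\epsilon$ on windows of size $n$. Let $\mathsf V_q(n,\epsilon)$ be the corresponding number when the window may grow and shrink, up to a known capacity $n$. A superscript $\mathsf r$ denotes randomized algorithms with two-sided error.

**Theorem 1.2.** *From a regular aggregate $q$ one can compute a rational number $\alpha=\alpha(q)\in[0,1]$ with the following properties.*

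1. *There are constants $C,c$ such that for all $n\ge2$ and $0<\epsilon<1$,*
$$\mathsf V_q(n,\epsilon)\le C\,n^{\alpha}\,(\epsilon^{-1}\log n)^{c}.$$
2. *If $\alpha>0$, there are $\epsilon_0,c'>0$ such that for all large $N$,*
$$\max_{n\le N}\mathsf F^{\mathsf r}_q(n,\epsilon_0)\ge c'N^{\alpha}.$$

Thus a regular aggregate either can be approximated in polylogarithmic space for every fixed $\epsilon$, or needs polynomial space for some $\epsilon$, and one can decide which. In the second case, for every fixed $\epsilon\le\epsilon_0$, all four complexities equal $n^\alpha$ up to polylogarithmic factors. For fixed-size windows the lower bound holds for infinitely many $n$, a qualification that is already necessary for languages [14]. Neither randomization nor the choice between the two window models changes the exponent.

**Theorem 1.3.** *Every rational number in $[0,1]$ is the exponent of a counting function over $\{a,b\}$. For integers $k,l\ge1$, the function $|w|_b^{\,k}+\mathrm{lead}(w)^l$ has exponent $l/(k+l)$.*

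The classification cannot be extended effectively to either of the two most common larger settings. We write $\Omega^\infty$ for a lower bound that holds for infinitely many $n$.

**Theorem 1.4.** *The following problems are undecidable, even under the promise that one of the two alternatives holds.*

1. *Given an $\mathbb N$-weighted automaton computing $q$, is $\mathsf F_q(n,\epsilon)=O(1/\epsilon)$, or is $\mathsf F^{\mathsf r}_q(n,1/2)=\Omega^\infty(n)$?*
2. *Given a min-plus automaton computing $q$, can $q$ be evaluated exactly on fixed-size windows with $O(\log n)$ bits, or is $\mathsf F^{\mathsf r}_q(n,\epsilon)=\Omega^\infty(n)$ for some $\epsilon>0$?*

The proof of Theorem 1.2 is organized around *fooling schemes*. A scheme is a sequence of blocks, each with two variants, followed by a common continuation. Its value measures how many of the choices between variants can be read off from approximate answers. A scheme of large value gives a lower bound, and the absence of such schemes gives an algorithm.

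The value of a scheme is expressed through counting functions of its encoding, with cancellation between them. To maximize it we prove a decomposition theorem (Theorem 3.1). It says that the matrix of any word is a signed combination, with polylogarithmic total weight, of the matrices of nested powers of bounded depth and size. The maximization then reduces to finitely many linear programs.

### 1.3 Related work

**Languages over sliding windows.** The closest work is [14]. For regular languages it gives finer information than Theorem 1.2, since it also separates constant, doubly logarithmic and logarithmic space. Ganardi [13] proved a trichotomy for visibly pushdown languages in the variable-size model, using a growth dichotomy for rational word-to-word functions. Context-free languages with complexity $n^{1/k}$ were constructed in [15]. All of these results concern exact answers.

**Histograms.** Exponential histograms [10], their extension to the variance [2], smooth histograms [7] and almost-smooth histograms [16] give upper bounds for particular functions, or for functions that satisfy monotonicity and stability conditions. Regular aggregates need not satisfy these conditions, as Example 1.1 shows.

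**Growth of counting functions.** Counting functions go back to Schützenberger [22]; see [18] for the logical view. Their degree of growth, an integer, is computable [25, 6, 12], also in the presence of subtraction [9]. As in [6, 9], we use Simon's factorization forests [23] and pumping. Our problem requires making one signed function large while keeping several others small, which is why nested pumping and fractional exponents appear. Computable rational exponents were obtained by Colcombet, Daviaud and Zuleger [8] for a different quantity, the asymptotic growth of max-plus automata.

**Borrowed techniques.** Our algorithm uses the merge-and-reduce method, which goes back to Bentley and Saxe [4]. Its analysis uses bases of maximal volume, also known as barycentric spanners [1]. The lower bound uses the chain-rule argument for the augmented index problem; see [3].

### 1.4 Outline

Section 2 fixes the models and collects facts about matrices. Section 3 proves the decomposition theorem. Section 4 introduces fooling schemes and computes $\alpha$. Section 5 proves Theorem 1.2, and Section 6 proves Theorems 1.3 and 1.4.

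## 2 Preliminaries

### 2.1 Words and formulas

Logarithms have base two. Inequalities between matrices are entrywise. Two natural numbers with the same *binary length* $\lceil\log(x+1)\rceil$ are both zero or within a factor two of each other. We write $\mathrm{polylog}(n)$ for a bound of the form $C\log^c(n+2)$. Constants may depend on the aggregate or morphism under consideration. They never depend on input words, window sizes or accuracy parameters.

Counting functions are closed under sums and products. An MSO formula $\psi(x_1,\dots,x_k)$ can be translated effectively into a deterministic automaton over $\Sigma\times\{0,1\}^k$, where the bits mark the positions of the variables [24]. The action of unmarked words on such automata gives, for any finite set of formulas, a morphism $\mu$ into a finite monoid with the following property.

> $(\star)$ The truth of $\psi(x_1,\dots,x_k)$ is preserved if a factor that contains none of the $x_i$ is replaced by a word of the same length and the same $\mu$-image.

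### 2.2 Sliding window algorithms

A number $y$ is an *$\epsilon$-estimate* of $v$ if $v/(1+\epsilon)\le y\le(1+\epsilon)v$. As in [14], a streaming algorithm is a deterministic or probabilistic automaton, and its space is the logarithm of its number of states. Here every state carries an output. A deterministic algorithm must output an $\epsilon$-estimate of $q(\text{window})$ after every stream. A randomized algorithm must do so with probability at least $2/3$ for every stream.

In the *fixed-size model*, the window after the stream $x$ is the suffix of length $n$ of $\Box^nx$, where $\Box\in\Sigma$ is a padding symbol. In the *variable-size model with capacity $n$*, the window is initially empty. Each operation appends a symbol or removes the oldest symbol, if there is one, and the length never exceeds $n$. The second model simulates the first, so
$$\mathsf F^{\mathsf r}_q(n',\epsilon)\le \mathsf F_q(n',\epsilon)\le\mathsf V_q(n,\epsilon)\quad\text{and}\quad \mathsf F^{\mathsf r}_q(n',\epsilon)\le\mathsf V^{\mathsf r}_q(n,\epsilon)\le \mathsf V_q(n,\epsilon)$$
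for $n'\le n$. Our fixed-size model is that of [14]. In the variable-size model of [14] the algorithm is not told a capacity. We assume that it is, as in [10].

### 2.3 Tame morphisms

A morphism $A\colon\Sigma^*\to\mathbb N^{d\times d}$ is *tame* if the entries of $A(w)$ are bounded by a polynomial in $|w|$.

**Lemma 2.1.** *Given finitely many counting functions, one can compute a tame morphism $A$ such that each of them is a linear form in the entries of $A(w)$ with nonnegative coefficients.*

*Proof.* Take the automaton for $\psi(x_1,\dots,x_k)$. Record in its states which variables have been marked, and delete the transitions that mark a variable for the second time. Let $A(a)_{ij}$ count the transitions from $i$ to $j$ whose letter has first component $a$. A path on $w$ is determined by its first state and the places of the marks, so all entries of $A(w)$ are at most $(|w|+1)^k$. Moreover, $\#\psi(w)$ is a sum of entries. For several formulas, take the direct sum. ∎

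The *support* of a word is the relation $\varphi(w)=\{(i,j):A(w)_{ij}>0\}$. The map $\varphi$ is a morphism into a finite monoid. A pair $(i,j)$ is *internal* if $i$ and $j$ lie in the same strongly connected component of the graph $\bigcup_{a\in\Sigma}\varphi(a)$.

An entry of $A(u_1\cdots u_m)$ is a sum over index sequences $i_0,\dots,i_m$ of the *weights* $\prod_t A(u_t)_{i_{t-1}i_t}$. A sequence of positive weight has fewer than $d$ steps that are not internal. The next lemma collects standard consequences of polynomial growth; compare [25].

**Lemma 2.2.** *Let $A$ be tame.*

1. *If $(i,j)$ is internal, then $A(w)_{ij}\le1$ for all $w$.*
2. *Let $C\ge1$. If $\varphi(v_t)=\varphi(u_t)$ and $A(v_t)\le C A(u_t)$ for $t=1,\dots,m$, then $A(v_1\cdots v_m)\le C^dA(u_1\cdots u_m)$.*
3. *For an idempotent support $e$, the indices can be ordered so that all $A(u)$ with $\varphi(u)=e$ are upper triangular. These matrices have the same diagonal, with entries in $\{0,1\}$.*

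*Proof.* (1) If $A(w)_{ij}\ge2$ and $A(v)_{ji}\ge1$, then $A((wv)^r)_{ii}\ge2^r$ for all $r$, which contradicts tameness.

(2) Compare the weights of one index sequence. By (1), the internal steps contribute equal factors, and there are fewer than $d$ other steps.

(3) The relation $e$ is transitive. If it contained $(i,j)$ and $(j,i)$ with $i\ne j$, it would contain $(i,i)$. Then $A(uu)_{ii}\ge2$, contradicting (1). So $e$ is antisymmetric and is contained in a linear order. The statement on the diagonal follows from (1). ∎

To fit a word into a window of a prescribed size, we will lengthen it while hardly changing its matrix.

**Lemma 2.3 (stretching).** *Let $A$ be tame. There are constants $p\ge1$ and $C_1$ with the following property. For every nonempty word $z$ and every multiple $j$ of $p$ with $0\le j\le|z|/2$, there is a word $z'$ of length $|z|+j$ with*
$$\Big(1-\frac{C_1j}{|z|}\Big)A(z)\le A(z')\le\Big(1+\frac{C_1j}{|z|}\Big)A(z).$$

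*Proof.* Let $k$ be the number of supports and $p=k!$. Every word $x$ of length $k$ factors as $x_1yx_2$ with $y$ nonempty and $\varphi(x_1y)=\varphi(x_1)$. The word $\hat x=x_1y^{1+p/|y|}x_2$ has length $k+p$ and the same support as $x$. Choose $C_0\ge1$ with $A(\hat x)\le C_0A(x)$ for all these $x$.

Assume $j>0$. Cut $z$ into $m=\lfloor|z|/k\rfloor$ pieces of length $k$ and a remainder. Put $r=j/p$, so that $r/m\le2j/|z|\le1$. Choose $r$ of the pieces uniformly at random, and replace each chosen $x$ by $\hat x$.

The weight of an index sequence changes only if one of its noninternal steps is a chosen piece. This has probability at most $dr/m$, and the change is then at most $C_0^d$ times the old weight. Hence the expected sum of the relative errors of all nonzero entries is at most $d^3C_0^d\,r/m$. Some choice attains this bound, and zero entries remain zero. ∎

## 3 A decomposition theorem

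Fix a tame morphism $A$ of dimension $d$. *Patterns* are built from letters and the empty word by concatenation and the following operation. If $\pi$ is a pattern whose instances are nonempty and have idempotent support, and $y$ is a new variable, then $\pi^{\,y+d}$ is a pattern. Variables range over the positive integers, and each occurs once. We write $\pi(\mathbf y)$ for the instance with values $\mathbf y$. By induction, all instances of a pattern have the same support.

A word is *$K$-simple* if it is an instance of a pattern whose syntax tree has at most $K$ nodes. If $u$ is $K$-simple and has idempotent support, then all powers of $u$ are $O(dK)$-simple: exponents up to $d$ are written out.

A *decomposition of a matrix $Z$ below a word $u$*, with constants $K$ and $C$, is an identity
$$Z=\sum_j c_jA(w_j),\qquad c_j\in\mathbb R,$$
in which every $w_j$ is $K$-simple and satisfies $\varphi(w_j)=\varphi(u)$ and $A(w_j)\le CA(u)$. Its *mass* is $\sum_j|c_j|$.

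**Theorem 3.1.** *There are constants $K$ and $C$, with $K$ computable from $A$, such that for every word $w$ the matrix $A(w)$ has a decomposition below $w$ of mass $\mathrm{polylog}(|w|)$.*

We use Simon's theorem [23]. For a morphism $\varphi$ into a finite monoid $M$, every nonempty word labels the root of a tree of height at most $9|M|$ with the following properties. The leaves are labelled by letters. The label of an inner node is the concatenation of the labels of its children. An inner node has either two children, or children that all have the same idempotent image.

We also need an interpolation lemma.

**Lemma 3.2.** *Let $G$ be a matrix-valued polynomial of degree less than $d$, and let $h\ge1$ be an integer. Then $h\,(G(1)-G(0))=\sum_{x=0}^hc_xG(x)$, where $\sum_x|c_x|$ is bounded in terms of $d$ alone.*

*Proof.* For $h<d$ this is trivial. Otherwise let $s=\lfloor h/d\rfloor$, and let $L_0,\dots,L_{d-1}$ be the Lagrange polynomials for the nodes $0,\dots,d-1$. Then
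$$G(1)-G(0)=\sum_{i=0}^{d-1}\big(L_i(1/s)-L_i(0)\big)\,G(is).$$
The coefficients are $O(1/s)$, and $h\le2ds$. ∎

### 3.1 Proof of Theorem 3.1

The empty word is trivial. Fix $w$ of length $n\ge1$ and a Simon tree for $w$ with respect to $\varphi$. We show by induction on the height that, for every label $u$, the matrix $A(u)$ has a decomposition below $u$ of mass $\mathrm{polylog}(n)$. The constants grow from one level to the next. The new $K$ will be a computable function of the old $K$, of $d$ and of the number of supports.

Leaves are trivial. The product of decompositions below $u_1$ and below $u_2$ is a decomposition below $u_1u_2$, and the masses multiply. This handles nodes with two children or with fewer than $d$ children.

So let $u=u_1\cdots u_m$, where $m\ge d$ and every $u_i$ has the same idempotent support $e$. If $e=\emptyset$, then $A(u)=0$. Otherwise order the indices as in Lemma 2.2(3). The common diagonal is nonzero, since otherwise $e=e^d=\emptyset$.

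**Step 1: a projection.** Let $o$ be the $d$-th power of a shortest nonempty word with support $e$, and let $E=A(o)$. We have $E=E_0^d$ for a triangular matrix $E_0$ with diagonal entries in $\{0,1\}$. The Cayley–Hamilton theorem gives $E_0^d(\mathrm{Id}-E_0)^d=0$, and hence $E(\mathrm{Id}-E)^d=0$. Put
$$P=\mathrm{Id}-(\mathrm{Id}-E)^d.$$
Then $P$ is a fixed linear combination of $E,\dots,E^d$, and $PE=EP=E$. It follows that $P^2=P$. Moreover, $P$ is upper triangular with the same diagonal as $E$. Since $o$ has bounded length, there is a constant $C$ with
$$A(o^j)\le C\,A(x)\qquad\text{whenever }1\le j\le2d\text{ and }\varphi(x)=e.\tag{1}$$

**Step 2: expansion around the projection.** The matrices $\Delta_i=A(u_i)-P$ are strictly upper triangular. Expand
$$A(u)=\prod_{i=1}^m(P+\Delta_i)=\sum_{I\subseteq\{1,\dots,m\}}Z_I,$$
where $Z_I$ has the factor $\Delta_i$ for $i\in I$ and the factor $P$ elsewhere. Only the sets with $|I|<d$ contribute. In particular, $I\neq\{1,\dots,m\}$.

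Split such a set into maximal intervals $J_0,J_1,\dots,J_r,J_{r+1}$, from left to right. Here $J_0$ is the interval containing $1$, and $J_{r+1}$ is the interval containing $m$; each is empty if there is no such interval. For an interval $J$, write $u_J=\prod_{i\in J}u_i$ and $\Gamma_J=\prod_{i\in J}\Delta_i$. Then
$$Z_I=\Gamma_{J_0}\,P\,(P\Gamma_{J_1}P)\cdots(P\Gamma_{J_r}P)\,\Gamma_{J_{r+1}}.\tag{2}$$
By the induction hypothesis and (1), each $\Delta_i$ has a decomposition below $u_i$ of mass $\mathrm{polylog}(n)$. Hence, for $|J|<d$, the matrix $\Gamma_J$ has a decomposition below $u_J$ of mass $\mathrm{polylog}(n)$.

**Step 3: repeating an interval.** Let $J$ be one of $J_1,\dots,J_r$. Expanding both factors $P$ gives $P\Gamma_JP=\sum_ic_iU_i$, with mass $\mathrm{polylog}(n)$. Each $U_i$ has the form $U=A(o^avo^b)$, where $1\le a,b\le d$ and $v$ is a word from the decomposition of $\Gamma_J$.

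Each $U$ has the same nonzero diagonal as $P$, whereas $P\Gamma_JP$ has zero diagonal. Therefore $\sum_ic_i=0$, and
$$P\Gamma_JP=\sum_ic_i(U_i-P).$$
Also $PU=UP=U$, and $U-P$ is nilpotent. So the polynomial
$$G(x)=P+\sum_{j=1}^{d-1}\binom xj(U-P)^j$$
satisfies $G(0)=P$ and $G(x)=U^x$ for all integers $x\ge1$.

By Lemma 3.2, for every $h\ge1$ the matrix $h\,P\Gamma_JP$ is a combination of $P$ and of matrices $A((o^avo^b)^x)$ with $1\le x\le h$. Its mass is $\mathrm{polylog}(n)$, independently of $h$.

Choose integers $h_1,\dots,h_r\ge1$ and substitute these combinations into (2). A factor $P$ that arises in this way is absorbed by its left neighbour. After expanding the one remaining $P$, we have written $h_1\cdots h_rZ_I$ as a combination, of mass $\mathrm{polylog}(n)$, of the matrices of words
$$v_0\,o^{a}\,(o^{a_1}v_1o^{b_1})^{x_1}\cdots(o^{a_r}v_ro^{b_r})^{x_r}\,v_{r+1},\qquad0\le x_t\le h_t.\tag{3}$$
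Here $v_t$ comes from the decomposition of $\Gamma_{J_t}$, and $a,a_t,b_t\in\{1,\dots,d\}$. These words have support $e$. They are $K'$-simple for a computable $K'$, because $r<d$.

**Step 4: choosing the number of repetitions.** The *class* of a nonempty interval $J$ with $|J|<d$ consists of $|J|$ and the binary lengths of all entries of $A(u_J)$. By tameness there are $\mathrm{polylog}(n)$ classes.

For $1\le t\le r$, define *slot $t$* as the interval from $\min J_t$ to $\min J_{t+1}-2$, with the convention $\min\emptyset=m+1$. It contains $J_t$. Let $k_t\ge1$ be the number of intervals inside slot $t$ that have the class of $J_t$, and set $h_t=\lceil k_t/d\rceil$. Taking every $d$-th of these intervals gives $h_t$ intervals, any two of which are separated by at least one index.

We claim that with these $h_t$, the matrix of every word (3) is at most a constant times $A(u)$. For each $t$, select $x_t$ of the separated intervals in slot $t$. List all selected intervals as $J'_1,\dots,J'_X$. Then
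$$u=u_{J_0}\,g_0\,u_{J'_1}\,g_1\cdots u_{J'_X}\,g_X\,u_{J_{r+1}},$$
where each $g_i$ is a nonempty product of children of $u$, and so has support $e$. The word (3) has the matching factorization
$$v_0\,o^{j_0}\,v'_1\,o^{j_1}\cdots v'_X\,o^{j_X}\,v_{r+1},\qquad1\le j_i\le2d,$$
where $v'_i=v_t$ if $J'_i$ lies in slot $t$.

Corresponding factors have equal supports. We have $A(v'_i)\le CA(u_{J_t})\le2CA(u_{J'_i})$, and $A(o^{j_i})\le CA(g_i)$ by (1). The first and last factors are bounded by Step 2. The claim follows from Lemma 2.2(2).

Thus $Z_I$ has a decomposition below $u$ of mass at most $\mathrm{polylog}(n)/(k_1\cdots k_r)$.

**Step 5: the total mass.** It remains to show that $\sum_I1/(k_1\cdots k_r)\le\mathrm{polylog}(n)$. There are at most $d$ choices for each of $r$, $J_0$ and $J_{r+1}$. Once $J_{t+1}$ is fixed, so is the right end of slot $t$. The candidates for $J_t$ in one class, listed from right to left, then have $k_t=1,2,3,\dots$. Hence the sum of $1/k_t$ over all candidates is at most $1+\ln m$ times the number of classes. Summing successively over $J_1,\dots,J_r$ gives the required bound. ∎

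### 3.2 Matrices of patterns

**Lemma 3.3.** *For a pattern $\pi$, the entries of $A(\pi(\mathbf y))$ are computable polynomials in $\mathbf y$ with nonnegative rational coefficients.*

*Proof.* We use induction on $\pi$. Only the power operation needs an argument. The matrix $Z$ of the base is triangular, with a diagonal in $\{0,1\}^d$ that does not depend on the variables.

An entry of $Z^{y+d}$ is a sum over increasing sequences $i_0<\dots<i_j$, where $j<d$. Each contributes $\prod_sZ_{i_{s-1}i_s}$ times the number of ways to distribute the other $y+d-j>0$ steps among those indices of the sequence whose diagonal entry is $1$. If there are $k$ such indices, this number is $0$ for $k=0$ and $\binom{y+d-j+k-1}{k-1}$ otherwise. In both cases it is a polynomial in $y$ with nonnegative coefficients. ∎

## 4 Fooling schemes and the exponent

Fix a regular aggregate $q=f/g$, and a morphism $\mu$ that satisfies $(\star)$ for the formulas defining $f$ and $g$.

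A *fooling scheme* consists of *blocks* $(u_t^0,u_t^1,a_t)$ for $t=1,\dots,m$, and a word $z$, such that
$$|u_t^0|=|u_t^1|,\qquad\mu(u_t^0)=\mu(u_t^1),\qquad1\le a_t\le|u_t^0|,\qquad\sum_{t=1}^m|u_t^0|\le|z|.$$
Its *size* is $|z|$. The *mark* of block $t$ is its $a_t$-th position from the right. For $\xi\in\{0,1\}^m$ and $j\in\{0,1\}$, put
$$W_t^j(\xi)=(\text{the suffix of }u_t^j\text{ of length }a_t)\;u_{t+1}^{\xi_{t+1}}\cdots u_m^{\xi_m}\,z.$$
These are the two windows that can start at the mark of block $t$, given the later choices. We compare them through
$$X_t=f(W_t^0)\,g(W_t^1),\qquad Y_t=f(W_t^1)\,g(W_t^0),\qquad D_t=X_t-Y_t,\qquad T_t=X_t+Y_t.$$
If $T_t>0$, then
$$\frac{|D_t|}{T_t}=\frac{|q(W_t^0)-q(W_t^1)|}{q(W_t^0)+q(W_t^1)}.\tag{4}$$
For uniformly random $\xi$, define
$$S=\sum_t\mathbb E\,D_t^2,\qquad B_2=\sum_t\mathbb E\,T_t^2,\qquad B_4=\sum_t\mathbb E\,T_t^4.$$
The scheme is *$\delta$-sharp* if $S>0$ and $S\ge\delta B_2$. Its *value* is then $S^2/B_4$. Since $S\le B_2$, the Cauchy–Schwarz inequality shows that the value is at most $m\le|z|$.

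Let $\Phi(N,\delta)$ be the largest value of a $\delta$-sharp scheme of size at most $N$, or $0$ if there is none. This section proves the following result.

**Proposition 4.1.** *One can compute a rational number $\alpha\in[0,1]$ with the following properties.*

1. *There are constants $C,c$ with $\Phi(N,\delta)\le CN^\alpha(\delta^{-1}\log N)^c$ for all $N\ge2$ and $0<\delta\le1$.*
2. *If $\alpha>0$, there are $\delta_0,c'>0$ with $\Phi(N,\delta_0)\ge c'N^\alpha$ for all large $N$.*

### 4.1 Encoding schemes as words

We encode a scheme as a word of length $|z|$ with several tracks. One track contains $z$. Two tracks contain $u_1^0\cdots u_m^0$ and $u_1^1\cdots u_m^1$, padded with blanks. Further tracks indicate the block boundaries and the marks. The encodings form a regular language. We regard $S$, $B_2$ and $B_4$ as functions of words, with value zero outside this language.

**Lemma 4.2.** *The function $S$ is a rational linear combination of counting functions. The functions $B_2$ and $B_4$ are such combinations with nonnegative coefficients. All three combinations are computable.*

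*Proof.* It suffices to show that $\sum_t\mathbb E[X_t^iY_t^j]$ is a nonnegative rational combination of counting functions for fixed $i,j$. Multiplying out, $X_t^iY_t^j$ is a finite sum of terms of the following kind. A term counts the tuples $(x_1,\dots,x_k)$ that satisfy a conjunction of formulas from $f$ and $g$. Each conjunct is evaluated in a prescribed one of the words $W_t^0(\xi)$ and $W_t^1(\xi)$.

A position of either word is described, independently of $\xi$, by a position of the encoding and one bit. The bit says whether the position belongs to the blocks or to $z$. We treat each of the $2^k$ choices of these bits separately.

Fix $t$ and a tuple. By $(\star)$, the conjunction depends only on those $\xi_s$ for which $s>t$ and block $s$ contains some $x_h$. For $c\in\{0,1\}^k$, define $\xi^c$ as follows. Such a block receives the bit $c_h$, where $h$ is the least index with $x_h$ in the block. All other blocks receive $0$. If $c$ is uniform, the relevant bits of $\xi^c$ are uniform and independent. So the probability that the tuple satisfies the conjunction is $2^{-k}$ times the number of $c$ for which it does so under $\xi^c$.

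For fixed $c$, the positions, order and letters of $W_t^0(\xi^c)$ and $W_t^1(\xi^c)$ are MSO-definable in two copies of the encoding, with the mark of block $t$ and $x_1,\dots,x_k$ as parameters. Substitute these definitions into the conjunction, replacing each set variable by two set variables and distinguishing the two copies for each position variable. This gives an MSO formula over the encoding with $k+1$ free variables. Counting its satisfying tuples sums over both $t$ and $(x_1,\dots,x_k)$, as required. ∎

### 4.2 Proof of Proposition 4.1

By Lemmas 4.2 and 2.1 there is a tame morphism on encodings such that $S$, $B_2$, $B_4$ and the length are linear forms in its entries. The last three forms have nonnegative coefficients. Let $K$ be the constant from Theorem 3.1 for this morphism.

Up to renaming variables, there are finitely many patterns with at most $K$ nodes. On the instances of such a pattern $\pi$, the four functions are polynomials by Lemma 3.3. The last three have nonnegative coefficients. Let $\mathcal S_\pi$, $\mathcal B_{2,\pi}$, $\mathcal B_{4,\pi}$ and $\mathcal L_\pi$ be the sets of exponent vectors of their nonzero monomials.

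For every such $\pi$ and every $\mathbf a\in\mathcal S_\pi$, consider this linear program in the variables $\mathbf t\ge0$ and $\tau\in\mathbb R$:
$$\begin{aligned}
\text{maximize }\quad&2\,\mathbf a\cdot\mathbf t-\tau\\
\text{subject to }\quad&(\mathbf b-\mathbf a)\cdot\mathbf t\le0&&(\mathbf b\in\mathcal B_{2,\pi}),\\
&\mathbf b\cdot\mathbf t-\tau\le0&&(\mathbf b\in\mathcal B_{4,\pi}),\\
&\mathbf b\cdot\mathbf t\le1&&(\mathbf b\in\mathcal L_\pi).
\end{aligned}\tag{5}$$
The origin is feasible. Every variable of $\pi$ occurs in the length polynomial, so $\mathbf t$ is bounded. Since $S$ does not vanish on all instances, neither does $B_4$, and so $\tau\ge0$. Hence the optimum is a nonnegative rational number.

Define $\alpha$ as the largest of these optima, or as $0$ if there are no programs. It is computable.

**Upper bound.** Let $w$ encode a $\delta$-sharp scheme of size at most $N$. Apply the linear form $S$ to the decomposition from Theorem 3.1. We obtain an instance $w'=\pi(\mathbf y)$ with
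$$S(w')\ge\frac{S(w)}{\mathrm{polylog}(N)},\qquad B_2(w')\le CB_2(w),\qquad B_4(w')\le CB_4(w),\qquad|w'|\le CN.$$
Only finitely many polynomials are involved. So some $\mathbf a\in\mathcal S_\pi$ satisfies $\mathbf y^{\mathbf a}\ge S(w)/\mathrm{polylog}(N)$. By nonnegativity of the coefficients, there is also a constant $C'\ge1$ such that $\mathbf y^{\mathbf b}$ is at most $C'B_2(w)$, $C'B_4(w)$ or $C'N$, for $\mathbf b$ in $\mathcal B_{2,\pi}$, $\mathcal B_{4,\pi}$ or $\mathcal L_\pi$ respectively.

Put $t_i=\log y_i$ and $\tau=\log(C'B_4(w))$. Since $B_2(w)\le S(w)/\delta$, this point satisfies (5) after two changes to the right-hand sides. The first group has $\eta=\log(\mathrm{polylog}(N)/\delta)$ in place of $0$, and the third group has $\nu=\log(C'N)$ in place of $1$.

Fix an optimal dual solution of (5). Its multipliers for the third group sum to the optimum, which is at most $\alpha$. Let $\kappa$ be the sum of its multipliers for the first group. Weak duality for the changed program gives $2\,\mathbf a\cdot\mathbf t-\tau\le\alpha\nu+\kappa\eta$. Therefore
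$$\frac{S(w)^2}{B_4(w)}\le\mathrm{polylog}(N)\cdot2^{\,2\mathbf a\cdot\mathbf t-\tau}\le\mathrm{polylog}(N)\,(C'N)^\alpha\Big(\frac{\mathrm{polylog}(N)}{\delta}\Big)^{\kappa}.$$
There are finitely many programs, so this proves (1).

**Lower bound.** Let $\alpha>0$ be attained by $\pi$, $\mathbf a$ and $(\mathbf t,\tau)$. Let $r$ be the number of variables of $\pi$, and let $h$ bound the degree of $S(\pi(\mathbf y))$. For $N\ge1$, put $N_i=\lceil N^{t_i}\rceil$.

In the polynomial $\mathbf x\mapsto S(\pi(x_1N_1,\dots,x_rN_r))$, the coefficient of $\mathbf x^{\mathbf a}$ is a fixed nonzero multiple of $\prod_iN_i^{a_i}$. By interpolation, it is also a fixed linear combination of the values of this polynomial on $\{1,\dots,h+1\}^r$. Since $S\ge0$, one of these points gives a word $w$ with $S(w)=\Omega(N^{\mathbf a\cdot\mathbf t})$. In particular, $w$ encodes a scheme.

The constraints of (5) give
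$$B_2(w)=O(N^{\mathbf a\cdot\mathbf t}),\qquad B_4(w)=O(N^\tau),\qquad|w|=O(N).$$
So the scheme is $\delta_0$-sharp for a constant $\delta_0>0$. It has size $O(N)$ and value $\Omega(N^\alpha)$. Rescaling $N$ proves (2). Finally, $\alpha\le1$ because the value of a scheme is at most its size. ∎

## 5 The space complexity of regular aggregates

We keep $q=f/g$, $\mu$ and $\alpha$ from Section 4. In this section, $A$ is a tame morphism over $\Sigma$, of dimension $d$, that represents $f$ and $g$ as in Lemma 2.1.

### 5.1 Compressing a word

Fix $n\ge2$ and $0<\delta\le1/2$. Two nonnegative numbers $x,y$ are *$\delta$-far* if $|x-y|>\delta(x+y)$. If they are not $\delta$-far, each is at most $\frac{1+\delta}{1-\delta}\le e^{3\delta}$ times the other.

The *signature* of a word $u$ is $(|u|,A(u),\mu(u))$. For $|u|\le n$ it takes $O(\log n)$ bits.

Let $x=x'us$ with $|x|\le n$. This occurrence of $u$ is *unstable* if there are

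- a word $v$ with the same signature as $u$,
- nonempty suffixes $u'$ of $u$ and $v'$ of $v$ with $|u'|=|v'|$, and
- a word $z$ with $|z|\le n$,

such that $q(u'sz)$ and $q(v'sz)$ are $\delta$-far. Otherwise it is *stable*. Single letters are stable.

**Lemma 5.1.** *A word $x$ of length at most $n$ has at most $Cn^\alpha(\delta^{-1}\log n)^c$ pairwise disjoint unstable factors, for constants $C,c$.*

*Proof.* Suppose there are $M$ such factors $u_t$, with associated words $s_t,v_t,u'_t,v'_t,z_t$. We first find a single continuation that works for many of them, and then build a scheme.

Let $\mathbf b(z)\in\mathbb N^{d^4}$ be the vector of all products of two entries of $A(z)$. For each $t$, the quantities
$$f(u'_ts_tz)\,g(v'_ts_tz)\qquad\text{and}\qquad f(v'_ts_tz)\,g(u'_ts_tz)$$
are linear forms in $\mathbf b(z)$ with nonnegative coefficients. Let $D_t(z)$ be their difference and $T_t(z)$ their sum. Instability says that $|D_t(z_t)|>\delta T_t(z_t)$.

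Keep a $1/\mathrm{polylog}(n)$ fraction of the factors such that the binary length of $|u'_ts_t|$, and that of each entry of $\mathbf b(z_t)$, is independent of $t$. Then there is an $\ell$ with $\ell\le|u'_ts_t|<2\ell$ for all remaining $t$. Also $T_t(z_{t'})\le2T_t(z_t)$ for all remaining $t,t'$.

Among the remaining vectors $\mathbf b(z_t)$, choose a basis of their span that has maximal volume. By Cramer's rule, each $\mathbf b(z_t)$ is a combination of the basis vectors with coefficients in $[-1,1]$. Hence for each $t$ there is a basis vector $\mathbf b(z_{t'})$ with
$$|D_t(z_{t'})|\ge\frac{|D_t(z_t)|}{d^4}>\delta'\,T_t(z_{t'}),\qquad\text{where }\delta'=\frac{\delta}{2d^4}.$$
Keep the factors that use the most frequent basis word, which we call $z_*$. The numbers $T_t(z_*)$ are positive integers bounded by a polynomial in $n$. Keep a further $1/O(\log n)$ fraction of the factors such that these numbers all lie in one interval $[H,2H)$.

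Now $M'\ge M/\mathrm{polylog}(n)$ factors remain. We may assume $M'\ge3$, and we renumber them from left to right. Let $y_t$ be the part of $x$ between $u_t$ and $u_{t+1}$. Form a scheme with the blocks
$$(u_ty_t,\;v_ty_t,\;|u'_ty_t|)\qquad(1<t<M')$$
and the final word $z=u_{M'}s_{M'}z_*$. The blocks lie between the first letters of $u'_1$ and $u'_{M'}$. Their total length is therefore less than $\ell$, while $\ell\le|z|\le2n$. So this is a scheme of size at most $2n$.

The two variants of each block have the same matrix. Hence the difference and sum attached to a block do not depend on $\xi$, and they equal $D_t(z_*)$ and $T_t(z_*)$. The scheme is thus $\delta'^2$-sharp, and its value is at least
$$\frac{\big((M'-2)\,\delta'^2H^2\big)^2}{(M'-2)\cdot16H^4}=\frac{\delta'^4(M'-2)}{16}.$$
Proposition 4.1(1) now bounds $M'$, and hence $M$. ∎

**Lemma 5.2.** *For every word $x$ with $1\le|x|\le n$ there is a word $\tilde x$ with the following properties, for constants $C,c$.*

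1. *The words $x$ and $\tilde x$ have the same signature.*
2. *If $x'$ and $\tilde x'$ are suffixes of $x$ and $\tilde x$ of equal length, and $|z|\le n$, then $q(x'z)$ and $q(\tilde x'z)$ are not $\delta$-far.*
3. *The word $\tilde x$ has a description of at most $Cn^\alpha(\delta^{-1}\log n)^c$ bits.*

*Proof.* Factor $x=u_1\cdots u_r$ from left to right, each time taking the longest possible stable factor. For $j<r$, the factor consisting of $u_j$ and the next letter is unstable. For odd $j$ these factors are pairwise disjoint, so Lemma 5.1 bounds $\lfloor r/2\rfloor$.

Obtain $\tilde x$ by replacing each $u_j$ with the lexicographically least word of the same signature. The list of the $r$ signatures describes $\tilde x$, which gives (3). Property (1) is clear. A suffix that starts in the $j$-th factor is followed by later factors whose matrices have not changed. So (2) follows from the stability of $u_j$. ∎

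### 5.2 Proof of Theorem 1.2(1)

Let $h=\lfloor\log n\rfloor$ and $\delta=\epsilon/(6h)$. The algorithm keeps the current window length in a counter. Removing a symbol only affects this counter.

The algorithm also maintains a *surrogate* for the sequence of all symbols appended so far. The surrogate has the same length as this sequence. It is divided into *chunks*, each stored by a description as in Lemma 5.2. A new symbol is processed as follows.

1. Append it as a chunk of length one.
2. While the last two chunks have the same length and this length is less than $2^h$, replace their concatenation $x$ by the single chunk $\tilde x$. We call this a *merge*.
3. Forget every chunk that lies entirely before the last $n$ positions.

If the window has length $a$, the output is the value of $q$ on the last $a$ symbols of the surrogate.

After each update, every chunk length below $2^h$ occurs at most once. A forgotten chunk has length $2^h$, so it would never be merged again. Thus $O(\log n)$ chunks are stored, and Lemma 5.2(3) gives the space bound.

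For correctness, fix a time at which the window is nonempty, and let $i$ be its first position. At each earlier moment, consider the current surrogate followed by the symbols that are still to be appended up to the fixed time. We track the value of $q$ on the suffix of this word that starts at position $i$. Initially it is the correct answer, and at the end it is the output.

Only merges can change this value. A merge entirely to the left of $i$ has no effect. Neither does a merge entirely to the right of $i$, because $A(\tilde x)=A(x)$. A merge that contains $i$ is followed by at most $n$ symbols. By Lemma 5.2(2), it changes the value by a factor of at most $e^{3\delta}$ in either direction. At most $h$ merges contain $i$, and $e^{3\delta h}=e^{\epsilon/2}\le1+\epsilon$. ∎

### 5.3 Proof of Theorem 1.2(2)

Let $\alpha>0$. By Proposition 4.1(2), for every large $N$ there is a $\delta_0$-sharp scheme of size $|z|\le N/2$ and value $\Omega(N^\alpha)$. Put $\gamma=\sqrt{\delta_0/2}$.

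Call a pair $(t,\xi)$ *good* if $T_t>0$ and $|D_t|\ge\gamma T_t$. This depends only on $t$ and $\xi_{>t}=(\xi_{t+1},\dots,\xi_m)$. Let $\rho_t$ be the probability that $(t,\xi)$ is good.

The pairs that are not good contribute at most $\gamma^2B_2\le S/2$ to $S$. By the Cauchy–Schwarz inequality,
$$\frac S2\le\sum_t\mathbb E\big[\mathbf 1_{(t,\xi)\text{ good}}\,T_t^2\big]\le\Big(B_4\sum_t\rho_t\Big)^{1/2}.$$
Hence $\sum_t\rho_t\ge S^2/(4B_4)=\Omega(N^\alpha)$.

Next we fit the windows of many blocks to one size. Take $p$ and $C_1$ from Lemma 2.3. Choose constants $0<\theta\le1/2$ and $\epsilon_0>0$ with $C_1\theta<1$ and
$$(1+\epsilon_0)\,\frac{1+C_1\theta}{1-C_1\theta}\le1+\frac\gamma2.\tag{6}$$
Let $\ell_t=a_t+\sum_{s>t}|u_s^0|$, so that $\ell_t\le|z|$. Group the blocks according to $\ell_t\bmod p$ and $\lfloor\ell_t/(\theta|z|)\rfloor$. There are boundedly many groups, so one group $I$ satisfies $\sum_{t\in I}\rho_t=\Omega(N^\alpha)$.

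Put $\ell=\max_{t\in I}\ell_t$ and $n=\ell+|z|\le N$. For $t\in I$, the number $\ell-\ell_t$ is a multiple of $p$ and is less than $\theta|z|$. Lemma 2.3 gives a word $z_t$ of length $n-\ell_t$ with
$$(1-C_1\theta)A(z)\le A(z_t)\le(1+C_1\theta)A(z).$$

Consider a randomized algorithm for window size $n$ and accuracy $\epsilon_0$. Feed it $u_1^{\xi_1}\cdots u_m^{\xi_m}$ for a uniformly random $\xi$, and let $Z$ be its memory state. If we continue with $z_t$ for some $t\in I$, the window becomes $W_t^{\xi_t}(\xi)$ with $z$ replaced by $z_t$.

This replacement multiplies each of $f$ and $g$ by a factor in $[1-C_1\theta,\,1+C_1\theta]$. By (6), with probability at least $2/3$ the output lies in the interval
$$\Big[\big(1-\tfrac\gamma2\big)\,q(W_t^j),\ \big(1+\tfrac\gamma2\big)\,q(W_t^j)\Big]\qquad\text{for }j=\xi_t.$$
The intervals for $j=0$ and $j=1$ are determined by $\xi_{>t}$. If $(t,\xi)$ is good, they are disjoint by (4).

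So, conditioned on any good value of $\xi_{>t}$, the uniform bit $\xi_t$ can be recovered from $Z$ with error probability at most $1/3$. Let $H_2$ be the binary entropy function. Fano's inequality gives $\mathrm I(Z;\xi_t\mid\xi_{>t})\ge(1-H_2(1/3))\,\rho_t$ for $t\in I$. By the chain rule, the space of the algorithm is at least
$$\mathrm I(Z;\xi)=\sum_{t=1}^m\mathrm I(Z;\xi_t\mid\xi_{>t})\ge\big(1-H_2(1/3)\big)\sum_{t\in I}\rho_t=\Omega(N^\alpha).$$
This completes the proof of Theorem 1.2. ∎

## 6 The range of exponents and the limits of classification

The lower bounds in this section use the index problem. Alice has $x\in\{0,1\}^m$, Bob has $i\in\{1,\dots,m\}$, and Bob must output $x_i$ after one message from Alice. Every randomized protocol with error at most $1/3$ sends $\Omega(m)$ bits [17]. In each reduction, the message is the memory state of the streaming algorithm.

### 6.1 Proof of Theorem 1.3

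Constant functions have exponent $0$. The characteristic function of $a\{a,b\}^*$ has exponent $1$, by an immediate reduction from the index problem. Every rational number in $(0,1)$ has the form $\beta=l/(k+l)$ with $k,l\ge1$. So let $q(w)=|w|_b^{\,k}+\mathrm{lead}(w)^l$.

For the lower bound, let $s=\lceil(3m^k)^{1/l}\rceil$ and $n=m(s+1)$, so that $m=\Theta(n^\beta)$. Alice feeds the block $a^sb$ for each bit $1$ and the block $ba^s$ for each bit $0$. Bob appends $a^{(i-1)(s+1)}$. The window now starts with the $i$-th block and contains $r=m-i+1$ letters $b$. Its value is $r^k$ if $x_i=0$, and $r^k+s^l\ge4r^k$ if $x_i=1$. Hence $\mathsf F_q^{\mathsf r}(n,1/2)=\Omega^\infty(n^\beta)$. Theorem 1.2(1) gives $\alpha(q)\ge\beta$.

For the upper bound, fix $\epsilon$ and estimate $|w|_b$ with an exponential histogram [10]. In addition, consider the maximal runs of $a$'s among the last $n$ symbols. For each run, store its endpoints and the number $r$ of $b$'s after it. Discard the run as soon as its length $s$ satisfies $s^l\le\epsilon r^k$. This inequality then remains true.

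If the window starts in a stored run or with a $b$, we know $\mathrm{lead}(w)$ exactly. Otherwise $\mathrm{lead}(w)^l\le\epsilon|w|_b^{\,k}$, and this term can be ignored. We obtain an estimate within a factor $(1+\epsilon)^{k+1}$.

The $j$-th stored run from the right has $r\ge j-1$, so its length exceeds $(\epsilon(j-1)^k)^{1/l}$. The lengths sum to at most $n$, and hence $O(n^\beta)$ runs are stored. For every fixed accuracy, $O(n^\beta\log n)$ bits therefore suffice. Theorem 1.2(2) gives $\alpha(q)\le\beta$. ∎

### 6.2 Proof of Theorem 1.4

**Part (1).** Consider a probabilistic automaton over $\Sigma$ with rational probabilities. Write its acceptance probability as $\mathrm{acc}(w)=\lambda M(w)\rho$. It is undecidable whether $\mathrm{acc}(w)>1/2$ for some word $w$ [20]; see [21] for a self-contained proof. We amplify the acceptance probability by restarting the automaton, as in [5].

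Add three new letters $0$, $1$ and $\#$. Let $0$ and $1$ act as the identity matrix, let $\#$ act as $2\rho\lambda$, and use the final vector $2\rho$. This defines a function $h$ that ignores the letters $0$ and $1$ and satisfies
$$h(w_1\#\cdots\#w_r)=\prod_{j=1}^r2\,\mathrm{acc}(w_j).$$
The function $|w|+[w\text{ starts with }1]\cdot h(w)$ is computed by an automaton with nonnegative rational weights. Multiplying all weights by a common denominator $c$ gives an $\mathbb N$-weighted automaton for
$$q(w)=c^{|w|+2}\big(|w|+[w\text{ starts with }1]\cdot h(w)\big).$$

Suppose that $\mathrm{acc}(w)\le1/2$ for all $w$. Then $h\le1$. For $n\ge1/\epsilon$, the constant $c^{n+2}n$ is an $\epsilon$-estimate for every window. For smaller $n$ we store the window. So $\mathsf F_q(n,\epsilon)=O(1/\epsilon)$.

Suppose instead that $\mathrm{acc}(w_0)>1/2$. Given $m$, let $y=w_0\#\cdots\#w_0$ have $O(\log m)$ copies of $w_0$, enough to ensure $h(y)\ge3n$ for $n=m+|y|$. Alice feeds $x$, and Bob appends $0^{i-1}y$. The window is $x_i\cdots x_m0^{i-1}y$. Its values for $x_i=0$ and $x_i=1$ differ by a factor of at least $4$. So $\mathsf F^{\mathsf r}_q(n,1/2)=\Omega^\infty(n)$.

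**Part (2).** Krob [19] proved that equivalence of weighted automata over $(\mathbb N\cup\{\infty\},\min,+)$ is undecidable. Let two such automata over $\Sigma$ compute $g_0$ and $g_1$. Define
$$q(x_1\cdots x_m\#w)=g_{x_1}(w)\qquad\text{for }m\ge1,\ x_j\in\{0,1\},\ w\in\Sigma^*,$$
and let $q$ be $\infty$ on all other words. The only estimate of $\infty$ is $\infty$. A min-plus automaton for $q$ is easily constructed.

If $g_0=g_1$, counters bounded by $n$ suffice to check the format of the window. The min-plus state vector for the word after the last $\#$ is needed only while that word is shorter than $n$, and it takes $O(\log n)$ bits. So $q$ can be evaluated exactly in logarithmic space.

If $g_0(w_0)\ne g_1(w_0)$, Alice feeds $x$ and Bob appends $0^{i-1}\#w_0$. For $n=m+1+|w_0|$, the window has value $g_{x_i}(w_0)$. For a sufficiently small fixed $\epsilon$, an $\epsilon$-estimate determines $x_i$. So $\mathsf F^{\mathsf r}_q(n,\epsilon)=\Omega^\infty(n)$. ∎

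## 7 Conclusion and future work

The space needed to approximate a regular aggregate over a sliding window is governed by one computable rational exponent, and the exponents that occur are exactly the rationals in $[0,1]$. Several questions remain open.

- **Logarithmic factors.** Our bounds leave a polylogarithmic gap. In particular, we do not know which powers of $\log n$ occur when $\alpha=0$.
- **Coarse approximation.** Theorem 1.2 describes all sufficiently small errors. A prescribed large approximation factor may allow less space.
- **Efficiency.** We compute $\alpha$ by enumerating patterns, and we have not optimized this procedure or the update time of the streaming algorithm.
- **Other queries.** Theorem 1.4 rules out computing exponents for min-plus automata, but it does not rule out their existence. Distances to regular languages and infinite alphabets, both proposed in [14], are also not covered here.
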